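\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\mR}{\mathbf R}
\newcommand{\mK}{\mathbf K}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\wJ}{\widehat J}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Multibump solutions of the nonlinear Helmholtz equation]{Multibump solutions of the periodic and asymptotically periodic nonlinear Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

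\begin{abstract}
We study dual solutions of $-\Delta u-u=Q(x)|u|^{p-2}u$ in $\R^N$ in the Helmholtz subcritical range. For $N=2,3$ and every nonnegative periodic $Q\not\equiv0$, we show that infinitely many energy levels accumulate at each multiple $mc$, $m\geq7$, of the ground state energy. No nondegeneracy is assumed, and the result persists under localized defects of either sign and arbitrary size. In every dimension, we obtain infinitely many solutions for all asymptotically periodic coefficients whose limit lies in an open and dense set, and we identify $2c$ as the optimal energy threshold for infinite multiplicity in the periodic problem.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with real-valued solutions of
\begin{equation}\label{eq:pde}
-\Delta u-u=Q(x)|u|^{p-2}u,\qquad x\in\R^N,
\end{equation}
where $N\geq2$ and $Q$ is bounded and nonnegative. We always assume
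$$
2_\ast:=\frac{2(N+1)}{N-1}<p<2^\ast:=\frac{2N}{N-2}\qquad(2^\ast:=\infty\text{ if }N=2).
$$
Let $\mR$ be the convolution with the real part $\Psi$ of the outgoing fundamental solution of $-\Delta-1$. The variational method of Ev\'equoz and Weth \cite{EW,E2} produces \emph{dual solutions}, that is, functions satisfying
\begin{equation}\label{eq:int}
u=\mR(Q|u|^{p-2}u),\qquad u\in L^p(\R^N)\setminus\{0\}.
\end{equation}
They solve \eqref{eq:pde} strongly and lie in $W^{2,q}(\R^N)$ for $p\leq q<\infty$. Their energy is $E(u)=(\frac12-\frac1p)\int Q|u|^p$.

Fix a lattice $\Gamma\subset\R^N$ of full rank. Since $\Gamma$ is arbitrary, our results cover $-\Delta-\lambda$ for all $\lambda>0$, by scaling. Let $\cP$ be the set of nonzero, nonnegative, $\Gamma$-periodic functions in $L^\infty(\R^N)$, with the $L^\infty$-topology. Throughout, we suppose that
\begin{equation}\label{eq:asy}
Q(x)-Q_\infty(x)\to0\quad\text{as }|x|\to\infty,\qquad\text{for some }Q_\infty\in\cP.
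\end{equation}
We write $c>0$ for the least energy of a dual solution with coefficient $Q_\infty$, and call the solutions attaining it ground states.

Ev\'equoz \cite[Theorem 1.1]{E1} proved that for $Q=Q_\infty$ there are infinitely many geometrically distinct dual solutions, meaning that no two are $\Gamma$-translates of each other. The proof, which adapts \cite{SW}, is by contradiction and does not locate their energies. If $Q$ is constant in some direction, the translates of a single ground state already satisfy the conclusion. In the same paper one solution is found for $Q\geq Q_\infty$, and the question is raised whether \eqref{eq:asy} implies the existence of infinitely many \cite[Theorem 4.3 and Remark 4.4]{E1}. It is observed there that an isolated ground state would suffice, but no coefficient with this property is given.

Later work treats negative, sign-changing and critical nonlinearities \cite{MMP,MSY,EY}. Mandel \cite{M} obtained uncountably many small solutions of \eqref{eq:pde} by perturbing Herglotz waves; these do not satisfy \eqref{eq:int}. For Schr\"odinger equations, the multibump constructions of Coti Zelati and Rabinowitz \cite{CR} and of Alama and Li \cite{AL} rest on isolation hypotheses, which are hard to verify (see \cite{AD}). Our main result needs no such hypothesis.

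\begin{theorem}\label{thm:main}
Let $N\in\{2,3\}$ and let $Q_\infty\in\cP$ be arbitrary. Assume that $Q\geq Q_\infty$ or $0\leq Q\leq Q_\infty$, and that
\begin{equation}\label{eq:rate}
Q^{1/p}-Q_\infty^{1/p}=o\bigl(|x|^{-p(N-1)/2}\bigr)\quad\text{as }|x|\to\infty.
\end{equation}
Then for every integer $m\geq7$ there are dual solutions $u_n$ with
$$
E(u_1)<E(u_2)<\dots,\qquad E(u_n)\to mc.
$$
Moreover, $\|u_n-\sum_{i=1}^mU_i(\cdot-z_i^n)\|_p\to0$ for some ground states $U_i$ and points $z_i^n\in\Gamma$ whose mutual distances tend to infinity.
\end{theorem}

In particular, every periodic problem in these dimensions, including the one with constant coefficient, has infinitely many energy levels in a bounded interval. For $Q\leq Q_\infty$ we know of no earlier result giving even one dual solution in this generality.

For most $Q_\infty$, the restrictions on the dimension, the sign and the rate can all be dropped.

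\begin{theorem}\label{thm:generic}
Let $N\geq2$. There is an open and dense set $\mathcal U\subset\cP$ with the following property. If $Q\geq0$ satisfies \eqref{eq:asy} with $Q_\infty\in\mathcal U$, then for every $m\geq2$ there are geometrically distinct dual solutions $u_n$ with $E(u_n)\to mc$.
\end{theorem}

We also obtain a sharp form of \cite[Theorem 1.1]{E1} in all dimensions.

\begin{theorem}\label{thm:threshold}
Let $N\geq2$. For every $Q=Q_\infty\in\cP$ and $\eps>0$, infinitely many geometrically distinct dual solutions satisfy $E(u)<2c+\eps$. For $Q$ in a dense subset of $\cP$ and every $\eps>0$, only finitely many satisfy $E(u)<2c-\eps$.
\end{theorem}

In Section~\ref{sec:prelim} we reduce the problem to finding local minima of a function of the bump positions $z\in\Gamma^m$. Optimizing first over shapes and then over positions is a familiar device; see \cite{CPS}. The main step, in Section~\ref{sec:periodic}, is to trap the positions by means of the oscillation of $\Psi$. We place the bumps almost on a line, in a direction in which the ground states radiate most strongly. Low energy then fixes each distance $|z_j-z_i|$ up to a difference $\alpha_j-\alpha_i$ of unknown phases. Such data determine a generic configuration locally. This fact comes from the theory of satellite positioning, where it was proved by Cros, Amblard, Prieur and Da Rocha \cite{CAPD}. In Section~\ref{sec:defect} the defect is treated as one more point of the configuration. Section~\ref{sec:generic} contains the proofs of Theorems~\ref{thm:generic} and~\ref{thm:threshold}. We do not settle the question of \cite{E1} in full; see Remark~\ref{rem:open}.

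\section{Preliminaries and reduction to the lattice}\label{sec:prelim}
We write $\|\cdot\|$ for the norm of $L^{p'}(\R^N)$, and
$$
\langle f,g\rangle=\int fg,\qquad \tau_kv=v(\cdot-k),\qquad\phi(s)=|s|^{p-2}s,\qquad a=\tfrac{N-1}2,\qquad \hat x=\tfrac x{|x|}.
$$
The kernel $\Psi$ has the Newtonian singularity at $0$. For some $\kappa>0$ and $\sigma\in\R$,
\begin{equation}\label{eq:kernel}
\Psi(x)=\kappa|x|^{-a}\cos(|x|-\sigma)+O(|x|^{-a-1})\quad\text{as }|x|\to\infty.
\end{equation}
Set $\mK v=Q^{1/p}\mR(Q^{1/p}v)$ and
$$
J(v)=\tfrac1{p'}\|v\|^{p'}-\tfrac12\langle v,\mK v\rangle .
$$
The map $v\mapsto u=\mR(Q^{1/p}v)$ is a bijection from the nontrivial critical points of $J$ onto the dual solutions, and $J(v)=E(u)$. Objects formed with $Q_\infty$ carry the index $\infty$. We use the following known facts.
\begin{itemize}
\item[(F1)] $\mR:L^s\to L^r$ is bounded if $1<s<\frac{2N}{N+1}$, $\frac{2N}{N-1}<r<\infty$ and $\frac2{N+1}\leq\frac1s-\frac1r<\frac2N$ (\cite{KRS}, \cite[Theorem 6]{G}, \cite[Theorem 2.1]{E2}). For bounded sets $B$, the operator $1_B\mR:L^{p'}\to L^p$ is compact \cite{EW,E2}.
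\item[(F2)] If $(v_n)$ is bounded in $L^{p'}$ and $\langle v_n,\mR v_n\rangle\not\to0$, then along a subsequence $\inf_n\|1_{B_R(x_n)}v_n\|>0$ for some $R$ and $x_n$ \cite[Theorem 2.3]{E1}.
\item[(F3)] Every Palais--Smale sequence for $J$ has a subsequence converging to a critical point, weakly in $L^{p'}$ and strongly in $L^{p'}_{\rm loc}$ \cite[Lemma 2.2]{E1}.
\end{itemize}
As in \cite[Lemma 3.2]{E1}, the reverse H\"older inequality gives
\begin{equation}\label{eq:mono}
\langle|v|^{p'-2}v-|w|^{p'-2}w,v-w\rangle\geq(p'-1)\|v-w\|^2(\|v\|+\|w\|)^{p'-2}.
\end{equation}

Define $\rho>0$ by $\rho^{p'-2}=\sup_{\|v\|=1}\langle v,\mK_\infty v\rangle$. Nontrivial critical points of $J_\infty$ have norm at least $\rho$. The infimum of $J_\infty$ on the sphere $\|v\|=\rho$ is $(\frac1{p'}-\frac12)\rho^{p'}$, and it equals $c$ by \cite[Section 4]{E1}. The set
$$
\cG=\{w:\|w\|=\rho,\ J_\infty(w)=c\}
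$$
consists of the critical points corresponding to ground states.

\begin{lemma}\label{lem:compact}
If $\|v_n\|=\rho$ and $J_\infty(v_n)\to c$, then a subsequence of $(v_n)$ converges, after $\Gamma$-translations, to an element of $\cG$.
\end{lemma}
\begin{proof}
We have $J_\infty'(v_n)v_n\to0$. By Ekeland's principle on the sphere, we may therefore assume that $(v_n)$ is a Palais--Smale sequence. By (F2) and (F3), suitable translates converge weakly to a critical point $v\neq0$. Since $\|v\|\geq\rho$, the convergence is strong.
\end{proof}

For the rest of this section, fix $m\geq1$, a nonempty compact set $\cG_0\subset\cG$ and a finite set $\Lambda\subset\Gamma$ containing $0$, such that
\begin{equation}\label{eq:nbhd}
\cG_1:=\bigcup_{k\in\Lambda}\tau_k\cG_0\quad\text{is a neighborhood of $\cG_0$ in $\cG$.}
\end{equation}
Such sets always exist. Indeed, let $\cG_0$ consist of the $w\in\cG$ whose norm on a fixed period cell is at least a small positive constant. By Lemma~\ref{lem:compact}, it is compact and its translates cover $\cG$. Only finitely many of them come within distance $\rho$ of $\cG_0$.

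Let $\delta>0$ be small, in particular so small that every $w\in\cG$ with $\dist(w,\cG_0)\leq2\delta$ lies in $\cG_1$. Choose $L\geq1$ such that $\|1_{B_L^c}w\|\leq\delta^{p-1}$ for all $w\in\cG_1$. Note that $\delta^{p-1}$ is much smaller than $\delta$. In this section, $O(\cdot)$ and $C_0$ involve constants independent of $\delta$ and $L$. We consider $z\in\Gamma^m$ for which
$$
r(z)=\min\{|z_i|,\ |z_i-z_j|:\ i\neq j\}
$$
is large, depending on $\delta$ and $L$. Put
$$
B^i=B_L(z_i),\qquad B=\bigcup_iB^i,\qquad\Omega=\R^N\setminus B,\qquad|x|_z=\min_i|x-z_i|,
$$
and let $Y_i=\{x:|x|_z=|x-z_i|\}$.

We first eliminate the part of the unknown that lives on $\Omega$. Call $b\in L^{p'}(B)$ \emph{admissible} if $\|b-\sum_it_i\tau_{z_i}w_i\|<3m\delta$ for some $w_i\in\cG_1$ and $t_i\in I:=[\frac12,2]$. For $w\in\cG_1$ we have $\mK_\infty w=|w|^{p'-2}w$, so $\|1_{B_L^c}\mK_\infty w\|_p\leq\delta$. With \eqref{eq:asy}, this gives $\|1_\Omega\mK b\|_p=O(\delta)$. Hence
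$$
\zeta\mapsto1_\Omega\phi(\mK(b+\zeta))
$$
is a contraction of $\{\zeta\in L^{p'}(\Omega):\|\zeta\|\leq\delta\}$ with constant $O(\delta^{p-2})$. Its fixed point $\zeta(b)$ has norm $O(\delta^{p-1})$ and is a $C^1$-function of $b$. The function $V(b)=b+\zeta(b)$ satisfies
\begin{equation}\label{eq:ext}
V=\phi(\mK V)\ \text{ on }\Omega,\qquad\|1_\Omega\mK V\|_p\leq C_0\delta,\qquad \|V\|\leq C_0 .
\end{equation}
Thus $J'(V(b))$ vanishes on $L^{p'}(\Omega)$. By \eqref{eq:mono}, $J(b+\cdot)$ is convex on the above ball, so
\begin{equation}\label{eq:min}
\wJ_z(b):=J(V(b))=\min\{J(b+\zeta):\zeta\in L^{p'}(\Omega),\ \|\zeta\|\leq\delta\}.
\end{equation}
The derivative $\wJ_z'(b)$ is the restriction of $J'(V(b))$ to $L^{p'}(B)$. With $t$ as in the definition of admissibility, this gives
\begin{equation}\label{eq:radial}
\wJ_z'(b)(1_{B^i}b)=\rho^{p'}(t_i^{p'}-t_i^2)+O(\delta).
\end{equation}

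Next we maximize over the amplitudes. Let
$$
\cO=\{v\in L^{p'}(B_L):\|v\|=\rho,\ \dist(v,\cG_0)<\delta\},\qquad b(t,v)=\sum_it_i\tau_{z_i}v_i
$$
for $t\in I^m$ and $v\in\cO^m$. For fixed $\zeta$, the Hessian of $t\mapsto J(b(t,v)+\zeta)$ is
$$
\rho^{p'}\operatorname{diag}\bigl((p'-1)t_i^{p'-2}-1\bigr)+O(\delta).
$$
It is uniformly negative, because $(p'-1)2^{2-p'}<1$. By \eqref{eq:min}, $t\mapsto\wJ_z(b(t,v))$ is uniformly concave. By \eqref{eq:radial}, its unique maximizer $t(v)$ has entries $1+O(\delta)$. Set
$$
\cE_z(v)=\max_{t\in I^m}\wJ_z(b(t,v)),\qquad d(z)=\inf_{\cO^m}\cE_z .
$$
Since $t(v)$ is unique, $\cE_z$ is of class $C^1$, and its derivative is computed with $t=t(v)$ frozen. The functions $\cE_z^\infty$ and $d_\infty$ are invariant under a common $\Gamma$-translation of the $z_i$, so for them only the mutual distances need to be large.

For $w\in\cG_1$ put $\bar w=\rho1_{B_L}w/\|1_{B_L}w\|$. Then $\|\bar w-w\|\leq2\delta^{p-1}$, and $\bar w\in\cO$ if $w\in\cG_0$. A sequence $(v^n)\subset\cO^m$ \emph{has the profile} $w\in\cG_1^m$ if $v_i^n\to\bar w_i$ for all $i$.

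\begin{lemma}\label{lem:profile}
Let $r(z^n)\to\infty$ and $v^n\in\cO^m$.
\begin{itemize}
\item[(i)] If $w\in\cG_1^m$ and $t_i^nv_i^n\to1_{B_L}w_i$ for all $i$, then
$$
\Bigl\|V(b(t^n,v^n))-\sum_i\tau_{z_i^n}w_i\Bigr\|\to0.
$$
If $(v^n)$ has the profile $w$, this applies to $t^n=t(v^n)$, and $\cE_{z^n}(v^n)\to mc$.
\item[(ii)] If $\limsup\cE_{z^n}(v^n)\leq mc$, then a subsequence has a profile $w$. Moreover, there are $t^n\in I^m$ with $t_i^nv_i^n\to1_{B_L}w_i$ and $\|1_{Y_i}V(b(t^n,v^n))\|=\rho$ for all $i$.
\end{itemize}
In particular, $d(z^n)\to mc$.
\end{lemma}
\begin{proof}
(i) The sum $S_n=\sum_i\tau_{z_i^n}w_i$ satisfies $J(S_n)\to mc$ and $J'(S_n)\to0$, and $1_BS_n-b(t^n,v^n)\to0$. So $1_\Omega S_n$ is an approximate fixed point of the contraction, which gives the first claim. Now let $(v^n)$ have the profile $w$. By the first claim, the gradient of $t\mapsto\wJ_{z^n}(b(t,v^n))$ at the point $(\|1_{B_L}w_i\|/\rho)_i$ tends to zero. By uniform concavity, $t(v^n)$ converges to this point.

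(ii) The Poincar\'e--Miranda theorem gives $t^n$ such that $V^n=V(b(t^n,v^n))$ has norm $\rho$ on each $Y_i$. Necessarily $t_i^n=1+O(\delta^p)$. Let $T(r)=\sup_n\|\mK V^n\|_{L^p(|x|_{z^n}>r)}$. Splitting $V^n$ at $|x|_{z^n}=s\geq L$ and using \eqref{eq:kernel} and \eqref{eq:ext}, we get
$$
T(r)\leq C(s)\,r^{N/p-a}+C_0T(s)^{p-1}\qquad(r\geq2s).
$$
Since $N/p<a$ and $T\leq C_0\delta$, it follows that $T(r)\to0$ as $r\to\infty$. By \eqref{eq:ext}, the pieces $V_i^n=\tau_{-z_i^n}(1_{Y_i}V^n)$ have uniformly small tails in $L^{p'}$. Therefore
$$
\cE_{z^n}(v^n)\geq J(V^n)=\sum_iJ_\infty(V_i^n)+o(1).
$$
Each summand is at least $c$, so each tends to $c$. Since $\dist(V_i^n,\cG_0)\leq2\delta$, the translations in Lemma~\ref{lem:compact} are bounded. Along a subsequence, $V_i^n\to w_i\in\cG_1$, and restricting to $B_L$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $r(z^n)\to\infty$, and suppose $d(z^n)\leq d(z^n+k)$ for all $k\in\Lambda^m$. Then for large $n$ there is a critical point $V^n$ of $J$ with $J(V^n)=d(z^n)$. Along a subsequence, $\|V^n-\sum_i\tau_{z_i^n}w_i\|\to0$ for some $w_i\in\cG$.
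\end{proposition}
\begin{proof}
Fix $z=z^n$ with $n$ large. By Lemma~\ref{lem:profile}, for every $v$ with $\cE_z(v)\leq d(z)+1/n$ there are $k\in\Lambda^m$ and $w\in\cG_0^m$ such that $\|v_i-\tau_{k_i}w_i\|\leq3\delta^{p-1}$. Let $z'=z+k$. We claim that
\begin{equation}\label{eq:recenter}
\cE_{z'}(v')\leq\cE_z(v)\quad\text{for some $v'\in\cO^m$ with }\dist(v_i',\cG_0)\leq\delta/2.
\end{equation}
Indeed, $V(b(t,v))=\sum_it_i\tau_{z_i'}w_i+O(\delta^{p-1})$ for $t\in I^m$. Its restriction $b'(t)$ to $\bigcup_iB_L(z_i')$ is admissible for $z'$, and the remainder has norm $O(\delta^{p-1})$. By \eqref{eq:min},
$$
\wJ_{z'}(b'(t))\leq J(V(b(t,v)))\leq\cE_z(v).
$$
By the Poincar\'e--Miranda theorem, there is $t$ for which the $m$ quantities \eqref{eq:radial}, formed with $z'$ and $b'(t)$, vanish. Then $t_i=1+O(\delta)$. Write $b'(t)=\sum_it_i'\tau_{z_i'}v_i'$ with $v_i'\in L^{p'}(B_L)$ of norm $\rho$ and $t_i'>0$. We have $v_i'=w_i+O(\delta^{p-1})$, and $t'=t(v')$ by concavity. This proves \eqref{eq:recenter}.

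Apply this to a minimizing sequence for $\cE_z$. We may assume that $z'$ is the same for all its members. Since $d(z)\leq d(z')$, we obtain $d(z')=d(z)$ and a minimizing sequence for $\cE_{z'}$ that stays away from the boundary of $\cO^m$. Ekeland's principle turns it into a Palais--Smale sequence for $\cE_{z'}$. The derivatives of $J$ in the amplitude directions and in $L^{p'}(\Omega)$ vanish, so the corresponding functions $V$ form a Palais--Smale sequence for $J$. By (F3), a subsequence converges strongly on $\bigcup_iB_L(z_i')$, and hence on $\R^N$ by continuity of $\zeta(\cdot)$. The limit is a critical point of the form $V(b(t(v),v))$, where $v$ minimizes $\cE_{z'}$. Lemma~\ref{lem:profile} gives the last assertion.
\end{proof}

\section{Infinitely many energy levels in the periodic case}\label{sec:periodic}
In this section and the next, $N\in\{2,3\}$. This ensures that
$$
\mu:=a(p-1)-N>0 .
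$$
Constants $C$ and $O(\cdot)$ may now depend on $\delta$ and $L$, but not on $z$. The first lemma is a version, uniform in $z$, of the decay estimates in \cite{EW,E2}.

\begin{lemma}\label{lem:decay}
Let $V$ satisfy \eqref{eq:ext}, and put $F=Q^{1/p}V$ and $u=\mR F$. Then $\|F\|_1\leq C$, and
$$
|u(x)|\leq C|x|_z^{-a},\qquad|F(x)|\leq C|x|_z^{-N-\mu}\qquad\text{for }|x|_z\geq2L.
$$
The same holds for $V\in\cG_1$, with $Q_\infty$ and $|x|$ in place of $Q$ and $|x|_z$.
\end{lemma}
\begin{proof}
The second statement is the case of a single center. Let $q=1_\Omega Q|u|^{p-2}$, so that $q\leq C_01_\Omega|\mK V|^{p-2}$ and
$$
u=\mR(1_BF)+\mR(qu),\qquad\|q\|_{p/(p-2)}\leq C_0\delta^{p-2}.
$$
By (F1) with $r\in\{p-1,p\}$ and $\frac1s=\frac1r+\frac{p-2}p$, the operator $f\mapsto\mR(qf)$ has norm at most $\frac12$ on $L^{p-1}$ and on $L^p$. Also, $\mR(1_BF)$ is bounded in both spaces. The Neumann series gives $\|u\|_{p-1}\leq C$, hence $\|F\|_1\leq C$.

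Let $T(r)=\|\mK V\|_{L^p(|x|_z>r)}$. Splitting $F$ at $|x|_z=r/2$ yields
$$
T(r)\leq Cr^{N/p-a}+C_0\delta^{p-2}T(r/2)\qquad(r\geq2L),
$$
so $T(r)\leq Cr^{N/p-a}$. H\"older's inequality on dyadic shells then gives $\int_{|x|_z>r}|\mK V|^{p-1}\leq Cr^{-\mu}$. Since $\Psi\in L^{p/2}(B_1)$ and $\Psi\in L^{p-1}(B_1^c)$, we deduce
$$
\sup_x\int_{|y|_z>r/2}|\Psi(x-y)|q(y)\,dy\leq\tfrac14\qquad(r\geq r_0),
$$
with $r_0\geq4L$ independent of $z$ and $V$. By subcritical elliptic regularity in $\Omega$, the quantity $S(r)=\sup_{|x|_z\geq r}|u|$ satisfies $S(2L)\leq C$. The same splitting now gives $S(r)\leq Cr^{-a}+\frac14S(r/2)$ for $r\geq r_0$. As $a\leq1$, we get $S(r)\leq Cr^{-a}$. Finally, $F=Q\phi(u)$ on $\Omega$.
\end{proof}

Call a family of real functions $F$ \emph{localized} if, for some $C$, all its members satisfy $\|F\|_1\leq C$ and $|F(y)|\leq C|y|^{-N-\mu}$ for $|y|\geq C$. Convolutions of members of localized families form a localized family. The transforms $\widehat F(\omega)=\int e^{-\ii\omega\cdot y}F(y)\,dy$ are equicontinuous, and uniformly in $F$,
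\begin{equation}\label{eq:far}
\mR F(x)=\kappa|x|^{-a}\re\bigl(e^{\ii(|x|-\sigma)}\widehat F(\hat x)\bigr)+O\bigl(|x|^{-a-\min\{\mu,2\}/4}\bigr).
\end{equation}
Indeed, for $|y|\leq|x|^{1/4}$ we use \eqref{eq:kernel} and $|x-y|=|x|-\hat x\cdot y+O(|x|^{-1/2})$. The remaining $y$ contribute $O(|x|^{-a-\mu/4})$.

For $w\in\cG_1$ let $g_w$ be the restriction of $\widehat F$ to $S^{N-1}$, where $F=Q_\infty^{1/p}w$. It depends continuously on $w$, and $|g_w|$ is invariant under $\Gamma$-translations of $w$. Hence there are $w^\ast\in\cG_0$ and $\omega^\ast\in S^{N-1}$ such that
$$
G:=|g_{w^\ast}(\omega^\ast)|=\max\{|g_w(\omega)|:w\in\cG_1,\ \omega\in S^{N-1}\}.
$$
We have $G>0$. Otherwise, by \eqref{eq:far}, a ground state would be $O(|x|^{-a-\eps})$ for some $\eps>0$ and would solve $\Delta u+u+qu=0$ with a bounded $q=O(|x|^{-2})$. Such a solution vanishes, by Kato's theorem \cite{K} and unique continuation; see also \cite{KT}.

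With $\omega_{ij}=(z_j-z_i)/|z_j-z_i|$, define the interaction
$$
W(z,w)=\kappa\sum_{i<j}|z_j-z_i|^{-a}\re\Bigl(e^{\ii(|z_j-z_i|-\sigma)}g_{w_i}(\omega_{ij})\overline{g_{w_j}(\omega_{ij})}\Bigr).
$$

\begin{lemma}\label{lem:expand}
Suppose all distances $|z_j^n-z_i^n|$, $i\neq j$, are comparable to $R_n\to\infty$.
\begin{itemize}
\item[(i)] For $w\in\cG_0^m$, we have $d_\infty(z^n)\leq mc-W(z^n,w)+o(R_n^{-a})$.
\item[(ii)] If $\limsup\cE^\infty_{z^n}(v^n)\leq mc$, then a subsequence of $(v^n)$ has a profile $w$ with $\cE^\infty_{z^n}(v^n)\geq mc-W(z^n,w)+o(R_n^{-a})$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider functions $V^n$ whose pieces $V_i^n=\tau_{-z_i^n}(1_{Y_i}V^n)$ converge to $w_i$ in $L^{p'}$, and for which $F_i^n=Q_\infty^{1/p}V_i^n$ is a localized family. Then $F_i^n$ converges in $L^1$. The cross term $\langle\tau_{z_i^n}F_i^n,\mR\tau_{z_j^n}F_j^n\rangle$ is the value of $\mR(F_i^n\ast F_j^n(-\,\cdot))$ at $z_j^n-z_i^n$. So \eqref{eq:far} gives
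\begin{equation}\label{eq:split}
J_\infty(V^n)=\sum_iJ_\infty(V_i^n)-W(z^n,w)+o(R_n^{-a}).
\end{equation}
For (ii), take $V^n$ from Lemma~\ref{lem:profile}(ii), and use Lemma~\ref{lem:decay} and $J_\infty(V_i^n)\geq c$.

For (i), let $v_i=\bar w_i$. Choose $s_i^n$ such that $V^n=\sum_is_i^n1_{Y_i}\tau_{z_i^n}w_i$ equals $b(t(v),v)$ on $B$. Then $s_i^n\to1$ by Lemma~\ref{lem:profile}(i), and $d_\infty(z^n)\leq J_\infty(V^n)$ by \eqref{eq:min}. The discarded tail $f=1_{Y_i^c}\tau_{z_i^n}w_i$ satisfies
$$
\langle f,\mK_\infty\tau_{z_i^n}w_i\rangle=\|f\|^{p'}=O(R_n^{N-ap})=o(R_n^{-a}).
$$
Hence $J_\infty(V_i^n)=J_\infty(s_i^nw_i)+o(R_n^{-a})\leq c+o(R_n^{-a})$, and \eqref{eq:split} applies.
\end{proof}

For an ordered configuration $y$ of points in $\R^N$, let $X(y)$ be the vector of the \emph{excesses}
$$
X_{hij}(y)=|y_i-y_h|+|y_j-y_i|-|y_j-y_h|,\qquad h<i<j,
$$
measured in the maximum norm. Let $\mathsf D(y,x)$ be the distance from $y$ to the set of congruent copies of $x$. The next lemma is a special case of the rigidity theory in \cite{CAPD}. We include a proof, based on the same splitting into a rigid graph and a tree.

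\begin{lemma}\label{lem:rigid}
Let $k\geq7$. Almost every $x\in(\R^N)^k$ is \emph{rigid}, in the sense that for some $\eta,C>0$,
$$
\mathsf D(y,x)\leq\eta\quad\Longrightarrow\quad\mathsf D(y,x)\leq C|X(y)-X(x)|.
$$
\end{lemma}
\begin{proof}
For $x$ in general position and parameters $s_{ij}$, consider the linear system
\begin{equation}\label{eq:system}
(x_j-x_i)\cdot(\xi_j-\xi_i)=s_{ij}(\alpha_j-\alpha_i),\qquad i<j,
\end{equation}
for $\xi_j\in\R^N$ and $\alpha_j\in\R$. Call a solution trivial if $\xi$ is an infinitesimal isometry and $\alpha$ is constant.

First let $s_{ij}=1$ on the spanning tree with edges $15,26,56,37,47,67$ and $1j$ ($j\geq8$), and $s_{ij}=0$ otherwise. The edges outside the tree contain the complete graph on $\{1,2,3,4\}$ and join each later vertex to at least three earlier ones. They force $\xi$ to be an infinitesimal isometry, and the tree then forces $\alpha$ to be constant. So some minor $M(x,s)$ of \eqref{eq:system}, of size equal to the codimension of the trivial solutions, is a nonzero polynomial. It has degree at most one in each $s_{ij}$.

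The polynomials $|x_j-x_i|^2$ are pairwise nonproportional and irreducible over $\R$. Thus no nonempty product of distinct ones is a square, and by Kummer theory the products of distinct $|x_j-x_i|$ are linearly independent over $\R(x)$. Consequently $M(x,(|x_j-x_i|))$ is a nonzero analytic function on the connected set of configurations of distinct points. For almost every $x$, the system with $s_{ij}=|x_j-x_i|$ therefore has only trivial solutions.

Fix such an $x$. If $X'(x)\xi=0$, then \eqref{eq:system} holds with $\alpha_1=0$ and $\alpha_j$ the derivative of $|x_j-x_1|$ in the direction $\xi$. Hence $X'(x)$ is injective on the orthogonal complement of the infinitesimal isometries. After moving $y$ by an isometry, $y-x$ lies in this complement and has length $\mathsf D(y,x)$. Taylor's formula concludes the proof.
\end{proof}

We now build the trap. Let $m\geq7$ and fix $0<\ell_1<\dots<\ell_m$ with
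\begin{equation}\label{eq:ell}
\ell_1^{-a}>\ell_2^{-a}+\dots+\ell_m^{-a}.
\end{equation}
Given a small $\vartheta>0$, choose $x=(x_1,\dots,x_m)$ with $|x_j-\ell_j\omega^\ast|<\vartheta$ such that
\begin{itemize}
\item both $x$ and $(0,x)=(0,x_1,\dots,x_m)$ are rigid, with a common $\eta$;
\item the coordinates of the $x_j$ in a basis of $\Gamma$, together with the numbers $|x_j-x_i|/2\pi$, $i<j$, are rationally independent.
\end{itemize}
Almost every $x$ has these properties. By Kronecker's theorem there are $R_n\to\infty$ with
\begin{equation}\label{eq:kron}
\dist(R_nx_j,\Gamma)\to0,\qquad R_n|x_j-x_i|\to\sigma\pmod{2\pi}.
\end{equation}
We write $\eps(\vartheta)$ for quantities that tend to zero with $\vartheta$ and do not depend on $x$, $R_n$ or any sequence chosen below. The notation $A_n\approx B_n$ means $\limsup_n|A_n-B_n|\leq\eps(\vartheta)$. In the end $\vartheta$ is fixed sufficiently small. Let
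$$
Z_n=\{z\in\Gamma^m:\ \mathsf D(z/R_n,x)\leq\eta,\ |X(z)-R_nX(x)|\leq1\}.
$$
This set is finite modulo common translations, and nonempty for large $n$. Put $D_n=\min_{Z_n}d_\infty$. By rigidity, $\mathsf D(z/R_n,x)=O(1/R_n)$ on $Z_n$. With $\omega(z):=\omega_{12}$, every sequence $z^n\in Z_n$ therefore satisfies
\begin{equation}\label{eq:collinear}
\omega_{ij}\approx\omega(z^n),\qquad|z_j^n-z_i^n|/R_n\approx\ell_j-\ell_i\qquad(i<j).
\end{equation}

\begin{lemma}\label{lem:trap}
We have $\liminf R_n^a(mc-D_n)>0$. Suppose $z^n\in Z_n$ and $\cE^\infty_{z^n}(v^n)\leq D_n+o(R_n^{-a})$. Then, along a subsequence, $(v^n)$ has a profile $w$, there are $\alpha_j^n\in\R$ with
\begin{equation}\label{eq:align}
g_{w_j}(\omega(z^n))\approx Ge^{\ii\alpha_j^n},\qquad|z_j^n-z_i^n|\approx\sigma+\alpha_j^n-\alpha_i^n\pmod{2\pi}\quad(i<j),
\end{equation}
and $z^n+\Lambda^m\subset Z_n$.
\end{lemma}
\begin{proof}
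Let $A=\kappa G^2\sum_{i<j}(\ell_j-\ell_i)^{-a}$. Apply Lemma~\ref{lem:expand}(i) to the lattice points nearest to $R_nx_j$, with all $w_j=w^\ast$. By \eqref{eq:kron},
$$
\liminf R_n^a(mc-D_n)\geq A-\eps(\vartheta)>0.
$$
Lemma~\ref{lem:expand}(ii) now yields a profile $w$ with $\liminf R_n^aW(z^n,w)\geq A-\eps(\vartheta)$. Each real part in $W$ is at most $G^2$, so each is $\approx G^2$. Together with \eqref{eq:collinear} and the equicontinuity of the $g_w$, this proves \eqref{eq:align}.

The phases $\alpha_j^n$ cancel in the excesses, so $X_{hij}(z^n)\approx\sigma$ modulo $2\pi$. By \eqref{eq:kron}, the same is true of $R_nX_{hij}(x)$. These two numbers differ by at most $1$, hence $X(z^n)\approx R_nX(x)$. The gradient of an excess consists of differences of the vectors $\omega_{ij}$. By \eqref{eq:collinear}, $X(z^n+k)\approx X(z^n)$ for $k\in\Lambda^m$. Since also $\mathsf D((z^n+k)/R_n,x)\to0$, we get $z^n+k\in Z_n$ for large $n$.
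\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $Q=Q_\infty$]
Let $z^n$ minimize $d_\infty$ on $Z_n$, and apply Lemma~\ref{lem:trap} to almost minimizers of $\cE^\infty_{z^n}$. Along a subsequence, Proposition~\ref{prop:crit} applies and gives critical points of the required form at the levels $D_n$. Since $D_n<mc$ and $D_n\to mc$, a further subsequence of these levels is strictly increasing.
\end{proof}

\section{The problem with a localized defect}\label{sec:defect}
We now assume \eqref{eq:rate} and $P:=Q-Q_\infty\not\equiv0$. Then $P=o(|x|^{-ap})$, so $P\in L^1\cap L^\infty$. The configuration above can be translated at no cost in $d_\infty$. We anchor it through the action of $P$ on the field radiated by the bumps.

\begin{lemma}\label{lem:defect}
Suppose all $|z_j^n|$ and $|z_j^n-z_i^n|$, $i\neq j$, are comparable to $R_n\to\infty$. Then $\cE_{z^n}-\cE^\infty_{z^n}=O(R_n^{-ap})$ uniformly on $\cO^m$. If $(v^n)$ has the profile $w$, then
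$$
\cE_{z^n}(v^n)=\cE^\infty_{z^n}(v^n)-\frac1p\int P|h_n|^p+o(R_n^{-ap}),
$$
where
$$
h_n(y)=\kappa\sum_j|z_j^n|^{-a}\re\Bigl(e^{\ii(|z_j^n|-\sigma-\hat z_j^n\cdot y)}\,\overline{g_{w_j}(\hat z_j^n)}\Bigr).
$$
\end{lemma}
\begin{proof}
We drop the index $n$. For admissible $b$, let $V=V_\infty(b)$ and $u=\mR(Q_\infty^{1/p}V)$. By Lemma~\ref{lem:decay}, $|u|\leq CR^{-a}$ on the ball $|y|\leq r(z)/2$. Outside this ball, $P=o(R^{-ap})$. Hence $\int|P||u|^p=O(R^{-ap})$.

On $\Omega$ we have $V=Q_\infty^{1/p'}\phi(u)$. The function $\widetilde V=b+1_\Omega Q^{1/p'}\phi(u)$ satisfies
$$
\|\widetilde V\|^{p'}-\|V\|^{p'}=\int_\Omega P|u|^p,\qquad Q^{1/p}\widetilde V-Q_\infty^{1/p}V=(Q^{1/p}-Q_\infty^{1/p})b+1_\Omega P\phi(u).
$$
The last two terms have norms $o(R^{-ap})$ and $O(R^{-a(p-1)})$. We expand $J(\widetilde V)$ and use \eqref{eq:min} and $2(p-1)>p$ to find
$$
\wJ_z(b)\leq J(\widetilde V)=\wJ_z^\infty(b)-\frac1p\int P|u|^p+o(R^{-ap}).
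$$
Taking $b=b(t(v),v)$ bounds $\cE_z(v)-\cE_z^\infty(v)$ from above. Exchanging the roles of $Q$ and $Q_\infty$ gives a lower bound of the same form, with another function $u$. This proves the first claim.

If $(v^n)$ has the profile $w$, Lemmas~\ref{lem:profile}(i) and~\ref{lem:decay} show that in both bounds $u=\sum_j\tau_{z_j}\mR F_j$, where the $F_j$ are localized and converge to $Q_\infty^{1/p}w_j$ in $L^1$. By \eqref{eq:far}, $R^a(u-h)\to0$ locally uniformly. Dominated convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:phases}
Let $z^n/R_n\to y$, where the $y_j$ are distinct, and let $\theta^n\in\R^m$ be arbitrary. There are $k_n\in\Gamma$ with $k_n=o(R_n)$ and $|z_j^n+k_n|-\theta_j^n\to0$ modulo $2\pi$ for all $j$.
\end{lemma}
\begin{proof}
Fix $k\in\Gamma\setminus\{0\}$ and put $f_j(\xi)=k\cdot(y_j+\xi)/|y_j+\xi|$. The functions $1,f_1,\dots,f_m$ are linearly independent, since only $f_j$ is discontinuous at $-y_j$. They are analytic elsewhere. So there are arbitrarily small $\xi$ for which $2\pi,f_1(\xi),\dots,f_m(\xi)$ are rationally independent. Take $k_n'\in\Gamma$ with $k_n'=R_n\xi+O(1)$. For each fixed integer $l$,
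$$
|z_j^n+k_n'+lk|=|z_j^n+k_n'|+lf_j(\xi)+o(1).
$$
Given $\eps>0$, finitely many of the vectors $(lf_j(\xi))_j$ are $\eps$-dense modulo $2\pi$. A diagonal argument with $\xi\to0$ and $\eps\to0$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $Q\neq Q_\infty$]
For $\omega\in S^{N-1}$ and $\psi\in(\R/2\pi\mathbb Z)^m$, put
$$
H(\psi)=\sum_j\ell_j^{-a}e^{\ii\psi_j},\qquad\Pi(\omega,\psi)=\frac{(\kappa G)^p}p\int P(y)\bigl|\re\bigl(H(\psi)e^{-\ii\omega\cdot y}\bigr)\bigr|^p\,dy,
$$
and let $\Theta(\omega)=\max_\psi\Pi(\omega,\psi)$. The maximum of $\Pi$ over a common shift of the $\psi_j$ is a fixed positive multiple of $|H(\psi)|^p\gamma(\omega)$, where
$$
\gamma(\omega)=\max_\alpha\int P(y)|\cos(\alpha-\omega\cdot y)|^p\,dy.
$$
If $P\geq0$, then $\gamma>0$ and maximizers of $\Pi(\omega,\cdot)$ maximize $|H|$. If $P\leq0$, then $\gamma<0$ and they minimize $|H|$. By \eqref{eq:ell}, they satisfy $\psi_j-\psi_1=\beta$ for all $j\geq2$, where $\beta=0$ in the first case and $\beta=\pi$ in the second. By compactness,
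\begin{equation}\label{eq:nearmax}
\Pi(\omega_n,\psi^n)\approx\Theta(\omega_n)\quad\Longrightarrow\quad\psi_j^n-\psi_1^n\approx\beta\pmod{2\pi}\quad(j\geq2).
\end{equation}

Consider $z^n,v^n$ as in Lemma~\ref{lem:trap} such that, in addition, $\mathsf D((0,z^n/R_n),(0,x))\to0$. Then $\hat z_j^n\approx\omega(z^n)$ and $|z_j^n|/R_n\approx\ell_j$. Put $\psi_j^n=|z_j^n|-\sigma-\alpha_j^n$, and give the origin the index $0$. Lemma~\ref{lem:defect}, \eqref{eq:align} and $P\in L^1$ imply
\begin{align}
R_n^{ap}\bigl(\cE^\infty_{z^n}(v^n)-\cE_{z^n}(v^n)\bigr)&\approx\Pi(\omega(z^n),\psi^n),\label{eq:second}\\
X_{0ij}(0,z^n)&\approx\sigma+\psi_i^n-\psi_j^n\pmod{2\pi}.\label{eq:excess0}
\end{align}

\emph{Step 1: a comparison configuration.} We do not know $d_\infty$ to precision $R_n^{-ap}$, so we work with an exact minimizer. Let $y^n\in Z_n$ attain
$$
M_n=\min_{z\in Z_n}\bigl(d_\infty(z)-R_n^{-ap}\Theta(\omega(z))\bigr)=D_n+O(R_n^{-ap}).
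$$
Choose $v^n$ with $\cE^\infty_{y^n}(v^n)\leq d_\infty(y^n)+o(R_n^{-ap})$ and apply Lemma~\ref{lem:trap}. A common $\Gamma$-translation of the $y_j^n$ changes neither these properties nor the phases $\alpha_j^n$. Passing to a subsequence, we may thus assume $y_j^n/R_n\to Ox_j$ for an orthogonal map $O$. By Lemma~\ref{lem:phases}, we may also assume that $(|y_j^n|-\sigma-\alpha_j^n)_j$ is within $o(1)$ of a maximizer of $\Pi(\omega(y^n),\cdot)$. Then \eqref{eq:second} gives
\begin{equation}\label{eq:upper}
\limsup R_n^{ap}(d(y^n)-M_n)\leq\eps(\vartheta).
\end{equation}

\emph{Step 2: minimization.} The set
$$
Z_n'=\{z\in Z_n:\ \mathsf D((0,z/R_n),(0,x))\leq\eta,\ |X(0,z)-X(0,y^n)|\leq1\}
$$
is finite and contains $y^n$ for large $n$. Since $(0,x)$ is rigid, $\mathsf D((0,z/R_n),(0,x))\to0$ uniformly on $Z_n'$. Let $z^n$ minimize $d$ on $Z_n'$, and choose new $v^n$ with $\cE_{z^n}(v^n)\leq d(z^n)+o(R_n^{-ap})$. By \eqref{eq:upper} and Lemma~\ref{lem:defect},
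$$
\cE^\infty_{z^n}(v^n)\leq D_n+O(R_n^{-ap}).
$$
So Lemma~\ref{lem:trap} applies, and along a subsequence $z^n+\Lambda^m\subset Z_n$. With $\psi^n$ now formed from $z^n$, \eqref{eq:second} and the definition of $M_n$ yield
$$
R_n^{ap}(d(z^n)-M_n)\geq\Theta(\omega(z^n))-\Pi(\omega(z^n),\psi^n)-\eps(\vartheta)-o(1).
$$
Since $d(z^n)\leq d(y^n)$, \eqref{eq:upper} shows that $\Pi(\omega(z^n),\psi^n)\approx\Theta(\omega(z^n))$.

Thus \eqref{eq:nearmax} applies to both $y^n$ and $z^n$. By \eqref{eq:excess0} and \eqref{eq:align}, $X(0,z^n)\approx X(0,y^n)$ modulo $2\pi$, and hence also as real vectors. As in Lemma~\ref{lem:trap}, $X(0,z^n+k)\approx X(0,z^n)$ for $k\in\Lambda^m$. Therefore $z^n+\Lambda^m\subset Z_n'$ for large $n$, and Proposition~\ref{prop:crit} gives critical points of the required form at the levels $d(z^n)$. These levels tend to $mc$, and $d(z^n)\leq D_n+O(R_n^{-ap})<mc$ for large $n$. A subsequence is strictly increasing.
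\end{proof}

\section{Generic periodic coefficients}\label{sec:generic}
We return to arbitrary $N\geq2$. A dual solution $u$ is \emph{nondegenerate} if
\begin{equation}\label{eq:lin}
\psi=(p-1)\mR(Q|u|^{p-2}\psi),\qquad\psi\in L^p(\R^N),
\end{equation}
implies $\psi=0$. The operator on the right is compact by (F1), so nondegenerate solutions are isolated in $L^p$.

We use the transversality method of \cite{S,ST}. The difficulty is that periodic variations of $Q$ detect only a sum over $\Gamma$, whose terms might cancel. Roughness of $Q$ excludes this. Call $f$ \emph{regular} on a ball $D$ if $\|f(\cdot+\xi)-f\|_{L^1(D)}=O(|\xi|^\nu)$ as $\xi\to0$, for some $\nu>0$. Call $f$ \emph{rough} if it is regular on no ball. Both properties are preserved under multiplication by a nonvanishing $C^1$-function.

\begin{lemma}\label{lem:moments}
Let $Q\in\cP$ be rough, let $u$ be a dual solution, and let $\psi$ solve \eqref{eq:lin}. If $\sum_{k\in\Gamma}\tau_k(\phi(u)\psi)=0$, then $\psi=0$.
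\end{lemma}
\begin{proof}
By elliptic estimates, $u$ and $\psi$ are bounded. Then (F1) with $r=2_\ast$ gives $u,\psi\in L^{2_\ast}$. Fix concentric balls $D\Subset D'\Subset D''$. Write $u_k=\tau_ku$ and $\psi_k=\tau_k\psi$, and let $n_k$ be the sum of their $C^{1,1/2}(D'')$-norms. Interior estimates give $\sum_kn_k^{2_\ast}<\infty$. Test the equation for $u_k$ with a cutoff times $(u_k^2+\eps)^{(2_\ast-3)/2}u_k$ and let $\eps\to0$. Since $2_\ast>2$, we obtain
\begin{equation}\label{eq:weighted}
\int_{D'}|u_k|^{2_\ast-3}|\nabla u_k|^2\leq Cn_k^{2_\ast-1},
\end{equation}
where the integrand is taken to be zero on $\{u_k=0\}$.

For $s\geq p$, the function $M_s=\sum_k|u_k|^{s-2}u_k\psi_k$ is of class $C^1$. The equations for $u$ and $\psi$ give, in the sense of distributions,
\begin{equation}\label{eq:Ms}
\Delta M_s+sM_s=(s-1)A_s-(s+p-2)\,Q\,M_{s+p-2},
\end{equation}
where
$$
A_s=\sum_k\bigl((s-2)|u_k|^{s-4}u_k|\nabla u_k|^2\psi_k+2|u_k|^{s-2}\nabla u_k\cdot\nabla\psi_k\bigr).
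$$
Here \eqref{eq:weighted} justifies the chain rule and gives convergence in $L^1(D')$.

We claim that $A_s$ is regular on $D$. Split the $k$-th term with $\chi(u_k/\eps)$, where $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. By \eqref{eq:weighted}, the parts with the factor $\chi$ have total $L^1(D')$-norm at most $C\eps^{s-2_\ast}\sum_kn_k^{2_\ast}$. Only $O(\eps^{-2_\ast})$ of the other parts are nonzero, and each has $C^{1/2}$-norm $O(\eps^{-C})$. Hence
$$
\|A_s(\cdot+\xi)-A_s\|_{L^1(D)}\leq C\eps^{s-2_\ast}+C\eps^{-C}|\xi|^{1/2}.
$$
Taking for $\eps$ a small power of $|\xi|$ proves the claim.

If $M_s=0$, then \eqref{eq:Ms} shows that $QM_{s+p-2}$ is regular on every ball. As $Q$ is rough, $M_{s+p-2}=0$. Starting from $M_p=0$, we get $M_s=0$ for a sequence $s\to\infty$.

For $k\neq l$, the sets $\{u_k=\pm u_l\}$ have empty interior. Otherwise unique continuation would make $|u|$ periodic in one direction, which is impossible in $L^p\setminus\{0\}$. By Baire's theorem, there is a point at which all $|u_k|$ are distinct. Since $u$ vanishes at infinity, a single $|u_{k_0}|$ is strictly the largest on a neighborhood of this point. Dividing $M_s$ by $|u_{k_0}|^{s-1}$ and letting $s\to\infty$, we find $\psi_{k_0}=0$ there. Unique continuation gives $\psi=0$.
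\end{proof}

\begin{proposition}\label{prop:morse}
For $Q$ in a dense subset of $\cP$, all dual solutions are nondegenerate.
\end{proposition}
\begin{proof}
For a rational ball $D$ and an integer $j\geq1$, consider the bounded periodic $f$ with $\|f(\cdot+\xi)-f\|_{L^1(D)}\leq j|\xi|^{1/j}$ for $|\xi|\leq1$. They form a closed set. It has empty interior, as one sees by adding a small, rapidly oscillating periodic function. By Baire's theorem, rough functions are dense in $\cP$.

Fix a rough $Q\in\cP$. For $u\in L^p\setminus\{0\}$ and $\Gamma$-periodic $h\in C^1$, let
$$
\cF(u,h)=u-\mR(e^hQ\phi(u)).
$$
This is a $C^1$-map on an open subset of a separable Banach space, and $\partial_u\cF$ is Fredholm of index zero. Suppose $\cF(u,h)=0$ and $f\in L^{p'}$ annihilates the range of $\cF'(u,h)$. Put $\psi=\mR f$. Varying $u$ gives $f=(p-1)e^hQ|u|^{p-2}\psi$. Varying $h$ gives $e^hQ\sum_k\tau_k(\phi(u)\psi)=0$. The sum is continuous and $Q$ vanishes on no ball, so the sum is zero. Lemma~\ref{lem:moments}, applied to $e^hQ$, gives $\psi=0$ and thus $f=0$.

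The range of $\cF'(u,h)$ is closed, so $\cF'$ is onto at every zero. The projection $(u,h)\mapsto h$ on the manifold $\cF^{-1}(0)$ is then a $C^1$ Fredholm map of index zero. By the Sard--Smale theorem \cite{S}, its regular values are dense. For such $h$, all dual solutions with coefficient $e^hQ$ are nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $\cG$ contains infinitely many $\Gamma$-orbits, the first claim is clear. Otherwise $\cG$ is discrete, and \eqref{eq:nbhd} holds with $\cG_0$ a single point and $\Lambda=\{0\}$. Proposition~\ref{prop:crit}, with $m=2$, then applies to any sequence with $r(z^n)\to\infty$. The resulting solutions have energies tending to $2c$. Their bumps separate, so they lie on infinitely many orbits.

Now let $Q$ be as in Proposition~\ref{prop:morse}. Suppose $v_n\neq0$ are critical points on distinct orbits with $J(v_n)<2c-\eps$. By (F2) and (F3), after translations and along a subsequence, $v_n$ converges locally to a critical point $v\neq0$. If $\langle v_n-v,\mK(v_n-v)\rangle\not\to0$, then (F2) and (F3) give a second nontrivial limit along diverging translations. This forces $\limsup\|v_n\|^{p'}\geq2\rho^{p'}$, that is, $\limsup J(v_n)\geq2c$, which is excluded. Hence $v_n\to v$ by \eqref{eq:mono}, and this contradicts nondegeneracy.
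\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\mathcal U$ be the interior of the set of those $Q_\infty\in\cP$ for which $\cG$ has a nonempty compact and relatively open subset $\cG_0$. For such $Q_\infty$, \eqref{eq:nbhd} holds with $\Lambda=\{0\}$. Proposition~\ref{prop:crit} then gives the required solutions for every $Q$ satisfying \eqref{eq:asy}.

It remains to show that $\mathcal U$ contains every coefficient $Q^0$ given by Proposition~\ref{prop:morse}. By the preceding proof, $\cG(Q^0)$ consists of finitely many orbits. So its elements have mutual distances greater than $4\eps$, for some $0<\eps<\rho/4$. The operator $\mK_\infty$ depends continuously in norm on $Q_\infty$. By Lemma~\ref{lem:compact}, for $Q_\infty$ near $Q^0$ the set $\cG(Q_\infty)$ lies in the union of the $\eps$-balls around the points of $\cG(Q^0)$. Its intersection with one of these balls is nonempty, relatively open and closed, and it is compact by Lemma~\ref{lem:compact}.
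\end{proof}

\begin{remark}\label{rem:open}
The sign of $Q-Q_\infty$ was used in Theorem~\ref{thm:main} only to ensure that $\gamma$ has no zero on $S^{N-1}$. This also holds, for instance, if $\int(Q-Q_\infty)>0$.

Proposition~\ref{prop:morse} verifies the isolation hypothesis of \cite[Remark 4.4]{E1} for a dense set of coefficients. Whether \eqref{eq:asy} alone always implies infinitely many dual solutions remains open. Any counterexample must have its limit in the nowhere dense set $\cP\setminus\mathcal U$, and for $N=2,3$ it must also violate \eqref{eq:rate} or the condition on $\gamma$. We have not proved Theorem~\ref{thm:main} for $2\leq m\leq6$ or for $N\geq4$. The method needs $p>\frac{3N-1}{N-1}$, and this holds in the whole range $2_\ast<p<2^\ast$ only when $N\leq3$.
\end{remark}

\end{document}
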